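# Residue expansions of the Kerr Green's function

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Green's function of the Teukolsky equation splits into pieces with zero-frequency singularities or Matsubara poles, which generically cancel in the total. We prove that either family alone determines the time-domain response. Expanding the direct piece in radius, at infinity or at the horizon, gives coefficients that are rational in frequency. Their residues sum, in the Mittag-Leffler sense, to the exact retarded Green's function at all exterior radii $r>r'$ and all retarded times $u>0$. This holds for every subextremal Kerr black hole, spin weight and multipole, with full angular mode mixing. The Matsubara series converges in the ordinary sense near the horizon. The zero-frequency series does so in an explicit window $u<2r'-O(M\ln(r'/M))$, whose leading term is optimal. The known pole order $2l+1$ is that of the flat-space part of this series. Mass corrections have unbounded order and make the prompt response nonpolynomial in time. For Schwarzschild black holes we find the exact convergence boundary at null infinity.

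## I. Introduction

The linear response of a black hole consists of a prompt signal, quasinormal-mode (QNM) ringing and a tail [1]. The prompt signal is usually isolated by splitting the Green's function into a direct part $G^{(-)}$ and a scattered part $G^{(+)}$ [2].

Motohashi and Suichi [3] analyzed the ingredients of this split in Kerr spacetime. They found Matsubara poles in the horizon solutions and, for nonzero spin weight, singularities of order $\omega^{-2l-1}$ in $G^{(\pm)}$. Neither survives generically in the total. They left open what these singularities contribute to the waveform, and whether they leave a polynomial imprint.

For short-range potentials, Matsubara modes describe the early response [4,5]. In Schwarzschild spacetime the prompt response has been obtained in a post-Minkowskian approximation [6] and from numerical branch-cut integrals [7]. Its small-frequency part is known in closed form [8], but the omitted frequencies matter for nearby sources and toward the onset of ringdown.

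For Kerr, Su et al. [9] and Manita, Kubota and Motohashi [10] wrote the prompt response as integrals along branch cuts and around the origin. Both agree with simulations, although the closing of the contours is formal or assumed. The Matsubara residues of a horizon decomposition were computed in Ref. [11]. Convergence thresholds for their sums on individual angular branches were derived in Ref. [12] under a large-order assumption, without establishing that the sums reproduce the inverse transform. Related thresholds govern QNM sums [13,14]. To our knowledge, neither representation of the Kerr prompt response has been proved to equal the retarded Green's function.

Here we prove such an identity for both families of singularities in Ref. [3]. The main step is to expand in radius before taking residues. Each term then follows from a finite recurrence, with no branch cut, connection coefficient or spheroidal eigenvalue. Expansions of retarded Schwarzschild fields in $1/r$, and the special role of the surface $u\simeq2r$, go back to Bardeen and Press [15]. Our contributions are the two-point identity in Kerr, its extension to all times, and the convergence results.

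Section II defines the Green's function, §III constructs the local series, and §IV gives the results, which we discuss in §V. Appendices A–C contain the supporting proofs, and Appendix D treats the Schwarzschild case. Units are $G=c=1$.

## II. Teukolsky equation

Fix $|a|<M$, a spin weight $s$, an azimuthal number $m$ and a multipole $l\ge\max(|s|,|m|)$. We write

$$\Delta=r^2-2Mr+a^2=(r-r_+)(r-r_-),\qquad d=r_+-r_-,$$

$$\kappa_+=\frac{d}{4Mr_+},\qquad \Omega_+=\frac{a}{2Mr_+},\qquad K=(r^2+a^2)\omega-am,$$

and use $\sigma=-i\omega$ as the frequency variable.

A single spheroidal mode need not be causal [16], so we keep the angular part as an operator. Let $Y_j(\theta)$ be the spin-weighted spherical harmonics, orthonormal in $L^2(\sin\theta\,d\theta)$, and let $JY_j=j(j+1)Y_j$. The Teukolsky operator [17] is

$$\mathcal T(\sigma)=\Delta^{-s}\partial_r\Delta^{s+1}\partial_r+\frac{K^2-2is(r-M)K}{\Delta}+4is\omega r+s(s+1)-E,\tag{1}$$

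$$E=J+V,\qquad V=2ia\sigma(s\cos\theta-m)-a^2\sigma^2\sin^2\theta .\tag{2}$$

Let $\mathcal H_j$ be the span of the harmonics of degree at most $j$. Then

$$V\mathcal H_j\subset\mathcal H_{j+2},\qquad \|V\|\le|a\sigma|^2+4l|a\sigma|,\qquad \sup_\theta|v|\le(j+1)\|v\|\quad(v\in\mathcal H_j).\tag{3}$$

The last inequality makes the geometric convergence proved below uniform in $\theta$.

Put $Y=Y_l$. The retarded Green's function $G(t,r,\theta;r')$ is defined by

$$\mathcal T(\partial_t)G=\delta(t)\delta(r-r')Y(\theta),\qquad G=0\quad(t<0).\tag{4}$$

As in Ref. [3], we take $r>r'$. With $dr_*/dr=(r^2+a^2)/\Delta$ and $dr_\sharp/dr=a/\Delta$, define

$$u=t-r_*+r'_*,\qquad \Psi=e^{im(r_\sharp-r'_\sharp)}G .\tag{5}$$

Appendix A shows that $G$ vanishes before a smooth light front, which lies in $-a^2/(2r')\le u\le0$. Behind the front, and in particular for all $u>0$, it is jointly real analytic in time, observer position and source radius.

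## III. Local series solutions

Substitute

$$R^+=e^{-\sigma r_*-imr_\sharp}f^+,\qquad R^-=\Delta^{-s}e^{\sigma r_*+imr_\sharp}f^-$$

into $\mathcal TR=0$. This gives

$$\Delta\,\partial_r^2f^\pm+2[(1\pm s)(r-M)\pm iK]\,\partial_rf^\pm+[s(s\pm1)\mp2\sigma r(1\pm2s)-E]f^\pm=0 .\tag{6}$$

At infinity, the formal "up" and "down" solutions are $f^\pm=r^{-1\mp2s}\sum_k c_k^\pm r^{-k}$, where

$$\begin{aligned}\pm2\sigma(k+1)c^\pm_{k+1}={}&[E-(k\pm s)(k\pm s+1)]c^\pm_k\\&+2(k\pm2s)[M(k\pm s)\mp(a^2\sigma+iam)]c^\pm_{k-1}\\&-a^2(k\pm2s)(k\pm2s-1)c^\pm_{k-2}.\end{aligned}\tag{7}$$

At the horizon, the "out" and "in" solutions are $f^\pm=\sum_k b_k^\pm(r-r_+)^k$. With $\xi=(\sigma+im\Omega_+)/\kappa_+-s$,

$$\begin{aligned}d(k+1)(k+1\mp\xi)b^\pm_{k+1}={}&[E-(k\pm s)(k\pm s+1)\pm2\sigma r_+(2k+1\pm2s)]b^\pm_k\\&\pm2\sigma(k\pm2s)b^\pm_{k-1}.\end{aligned}\tag{8}$$

Here $c_0^\pm=b_0^\pm=1$, and coefficients with negative index vanish. All coefficients are polynomials in $E$, so they commute. The Wronskian

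$$W=\Delta(f^-\partial_rf^+-f^+\partial_rf^-)+2[s(r-M)+iK]f^+f^-\tag{9}$$

is therefore constant as a formal series. It equals $-2\sigma$ at infinity and $-d\,\xi$ at the horizon.

The direct piece is $\Delta^s(r')R^+(r)R^-(r')Y/W$. At infinity it is the expansion of $G^{(-)}$ in Ref. [3], and at the horizon it is the "out" component of Ref. [11]. After the phases are removed, its terms of total order $n$ are

$$F_n^\infty=-\frac{r^{-1-2s}\,r'^{\,-1+2s}}{2\sigma}\sum_{k+k'=n}\frac{c_k^+c_{k'}^-Y}{r^k\,r'^{\,k'}},\tag{10}$$

$$F_n^{\rm H}=-\frac1{d\,\xi}\sum_{k+k'=n}b_k^+b_{k'}^-Y\,(r-r_+)^k(r'-r_+)^{k'} .\tag{11}$$

Both are rational in $\sigma$ and take values in $\mathcal H_{l+2n}$. The only finite pole of $F_n^\infty$ is at zero frequency. The poles of $F_n^{\rm H}$ are at most simple and lie at the integers $\xi=j$ with $|j|\le n$. These are the Matsubara frequencies $\omega=m\Omega_++i(j+s)\kappa_+$.

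## IV. Residue expansions

### A. Green's function

For either choice of $F_n$, define

$$g_n(u,r,\theta;r')=\sum_{\rm poles}\operatorname*{Res}_\sigma\,e^{\sigma u}F_n(\sigma).\tag{12}$$

Thus $g_n^\infty$ is a polynomial in $u$, and $g_n^{\rm H}$ is a finite sum of Matsubara exponentials.

**Result 1.** *For all $r>r'>r_+$, all $\theta$ and all $u>0$,*

$$\Psi=\lim_{\delta\to0^+}\sum_{n=0}^\infty\frac{g_n^\infty}{\Gamma(1+\delta n)}=\lim_{\delta\to0^+}\sum_{n=0}^\infty\frac{g_n^{\rm H}}{\Gamma(1+\delta n)} .\tag{13}$$

*At any such point where $\sum_n g_n^\infty$ or $\sum_n g_n^{\rm H}$ converges, its sum is $\Psi$.*

We treat both cases together. At infinity, let $X(r)=1/r$ and $q_k^\pm=c_k^\pm$. At the horizon, let $X(r)=r-r_+$ and $q_k^\pm=b_k^\pm$. Appendix B gives constants $C$ and $\beta$, depending only on $M$ and $a$, such that

$$\|q_k^+q_{k'}^-Y\|\le\frac{(C|\sigma|)^{k+k'}}{k!\,k'!}\qquad\text{for }|\sigma|\ge\beta(k+k'+2l+1).\tag{14}$$

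The factor $1/W$ is bounded there as well. Writing (12) as an integral over $|\sigma|=\beta(n+2l+1)$ shows that $\sum_n g_n$ converges to an analytic function when

$$eC\beta\,(|X(r)|+|X(r')|)\,e^{\beta|u|}<1 .\tag{15}$$

Consider the real part of this region with $u>0$ and $r>r'>r_+$. Appendix C proves that $\sum_n g_n=\Psi$ on a nonempty open subset of it. The region is connected and $\Psi$ is analytic, so the equality holds throughout.

Now fix any point as in Result 1. For $0<\alpha\le1$, define $r_\alpha$ and $r'_\alpha$ by $X(r_\alpha)=\alpha X(r)$ and $X(r'_\alpha)=\alpha X(r')$. Then $r_\alpha>r'_\alpha>r_+$. Let $A(\alpha)$ be $\Psi(u,r_\alpha,\theta;r'_\alpha)$, divided by $\alpha^2$ in the case of infinity. It is analytic on $(0,1]$ by Appendix A, and it equals $\sum_n g_n\alpha^n$ for small $\alpha$.

Mittag-Leffler's theorem [18] states that if a power series $\sum_n g_n\alpha^n$ has positive radius of convergence and continues analytically along $[0,1]$, then $\sum_n g_n/\Gamma(1+\delta n)$ tends to its value at $1$. This gives (13). The last assertion follows from Abel's theorem. ∎

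### B. Ordinary convergence

**Result 2.** *The series $\sum_n g_n^\infty$ converges geometrically, and locally uniformly in complex $u$, when*

$$|u|<2r'-4M\Big[1+\ln\Big(1+\frac{r'}{2M}\Big)\Big]-\min\Big\{78|a|,\ 12|a|+\frac{9(2r'+M)^2}{r}\Big\}.\tag{16}$$

*There is a constant $x_0(M,a)>0$ such that the horizon series converges absolutely, as a double sum over orders and poles, when*

$$(r+r'-2r_+)\,e^{\kappa_+|u|}<x_0 .\tag{17}$$

The proof is in Appendix B. Neither region depends on $s$, $l$ or $m$.

The prompt window has duration $2r'_*+O(M)$ [9,10], so (16) covers all of it except a fraction $O((M/r')\ln(r'/M))$. In the region (17) the terms may be regrouped by pole. This proves that the usual Matsubara mode sum, with all angular branches included, equals the retarded Green's function there.

Within these regions both sides are analytic in $u$ behind the front. The identities therefore also hold in the part of each region between the front and $u=0$.

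### C. Null infinity and pole orders

When (16) holds with $12|a|$ in place of the minimum, convergence is uniform as $r\to\infty$. Hence

$$\lim_{r\to\infty}r^{1+2s}\Psi=-\frac{r'^{\,2s-1}}2\sum_{k=0}^\infty\frac{P_k(u,\theta)}{r'^{\,k}},\qquad P_k=\operatorname*{Res}_{\sigma=0}\frac{e^{\sigma u}}{\sigma}\,c_k^-Y .\tag{18}$$

Let $p_k(u)=\langle Y,P_k\rangle$. For $(s,l,m)=(-2,2,2)$, where $\langle\cos\theta\rangle=2/3$ and $\langle\cos^2\theta\rangle=11/21$, Eq. (7) gives

$$\sum_k\frac{p_k}{r'^{\,k}}=1+\frac{10ia}{3r'}-\Big(\frac{15}{2}Mu+\frac{55}{7}a^2\Big)\frac1{r'^{\,2}}+\cdots .$$

As a check, set $M=s=l=0$. Then (7) gives $P_1=0$ and $P_2=-\tfrac12a^2\sin^2\theta\,Y$. This agrees with the radiation field $-\tfrac12Y(r'^{\,2}+a^2\sin^2\theta)^{-1/2}$ found by integrating the flat retarded kernel over the source spheroid.

For $M=a=0$, Eq. (7) terminates at $k=l\mp s$. The highest pole in (10) then has order $(l-s)+(l+s)+1=2l+1$, which is the order found in Ref. [3]. The mass prevents this termination.

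**Result 3.** *For $M>0$ and every $k\ge l+s+2$, the function $c_k^-Y/\sigma$ has a pole of order exactly $k$. The coefficient $\ell_k$ of $u^{k-1}$ in $p_k$ satisfies*

$$\operatorname{Re}\ell_k=(-1)^{l+s+1}\,2M\,\frac{(l+s)!}{(l-s)!}\,\frac{k\,(k-l-s-1)!\,(k+l-s)!}{2^k\,(k!)^2}.\tag{19}$$

The derivation is in Appendix B. There is no conflict with Ref. [3], where $\omega\to0$ is taken at fixed radius.

Equation (19) answers the question of a polynomial imprint. For each $j\ge l+s+1$, the $j$th time derivative of $\sum_k p_kr'^{\,-k}$ at $u=0$ is a nonzero power series in $1/r'$, so its zeros are isolated. Apart from at most countably many source radii, the prompt response (18) is therefore not a polynomial in time.

It also shows that the leading term of (16) is optimal. Since $|\operatorname{Re}\ell_k|^{1/k}\to1/2$, Cauchy's inequality makes the terms $p_kr'^{\,-k}$ unbounded on every disk of radius greater than $2r'$ in the $u$ plane.

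For nonrotating black holes, Appendix D gives the exact boundary.

**Result 4.** *Let $a=0$ and $u>0$. Define $y\in(0,\pi)$ and $\rho(u)$ by*

$$u=4M\Big[1-y\cot y+\ln\frac{y}{\sin y}\Big],\qquad \rho(u)=2M(1-y\cot y+iy).\tag{20}$$

*For every $s$ and $l$, the series $\sum_k p_k(u)r'^{\,-k}$ converges if $r'>|\rho(u)|$ and diverges if $r'<|\rho(u)|$. Equation (18) holds whenever $r'>\max(2M,|\rho(u)|)$.*

For a distant source the boundary is $u=2r'_*-4\pi^2M^2/r'+O(M^3/r'^{\,2})$, with $r_*=r+2M\ln(r/2M-1)$. The series thus misses only a final interval of the prompt window whose length tends to zero. The points $\rho$ and $\bar\rho$ are the bouncing singularity of Ref. [13], seen at real time and complex source radius.

## V. Conclusions and discussion

The zero-frequency and Matsubara singularities of Ref. [3] each determine the retarded Kerr Green's function for all $u>0$. Their residues give convergent series for the prompt response. After summation they also give the ringdown and the tail, although no QNM frequency enters the calculation. No genericity condition, contour prescription or spheroidal completeness assumption is needed, and $s=0$ is included.

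Three limitations remain. First, the constants in (16) are not optimized, and we have not found the exact convergence boundary for $a\ne0$. Second, the region (17) is only sufficient, so it does not prove the thresholds proposed in Ref. [12]. Third, outside the convergence regions we have no rate for the limit (13), and we have not tested its numerical efficiency.

## Appendix A: Light front and analyticity

### 1. Null geodesics

Consider the null geodesics that leave the source sphere orthogonally, with $p_\theta=p_\phi=0$ at colatitude $\theta'$. Such congruences were studied by Pretorius and Israel [19]. At unit energy and in Mino time $\lambda$,

$$\dot r^2=\mathcal R=(r^2+a^2)^2-a^2\Delta\sin^2\theta',\qquad \dot\theta^2=a^2(\sin^2\theta'-\sin^2\theta),\qquad\ddot\theta=-\tfrac12a^2\sin2\theta .$$

Since $\Delta\le r^2+a^2$, we have $\mathcal R\ge r^2(r^2+a^2)$. Ingoing rays therefore never turn. Along outgoing rays, $|a|\lambda\le|a|/r'<1$ and $a^2\Delta/\mathcal R\le1$.

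At fixed $\lambda$, the variation $w=\partial\theta/\partial\theta'$ obeys $\ddot w=-a^2w\cos2\theta$, with $w(0)=1$ and $\dot w(0)=0$. Sturm comparison gives $w\ge\cos1$. Also $|\dot\theta|\le a^2\lambda/2$, and differentiating $\lambda=\int dr/\sqrt{\mathcal R}$ gives $|\partial\lambda/\partial\theta'|\le\lambda/2$ at fixed $r$. Hence

$$\frac{\partial\theta}{\partial\theta'}\Big|_r\ge\cos1-\frac14>0 .$$

The map $\theta'\mapsto\theta$ fixes $0$ and $\pi$, so the outgoing rays sweep out a single smooth null surface $t=\tau(r,\theta;r')$. Its eikonal equation is

$$\Delta(\partial_r\tau)^2+(\partial_\theta\tau)^2=\frac{(r^2+a^2)^2}{\Delta}-a^2\sin^2\theta ,$$

which implies $\tau\le r_*-r'_*$. Along each ray $\dot t\ge\mathcal R/\Delta$, so $d(r_*-t)/dr\le a^2/(2r^2)$. This gives the lower bound on the front stated in §II.

### 2. Analyticity

We use Hörmander's theorem on the analytic wave front set $WF_A$ [20]. If $P$ has analytic coefficients and real principal symbol $p(x,\zeta)$, then $WF_A(v)\setminus WF_A(Pv)$ lies in $p=0$. It is invariant under the Hamilton flow wherever $\partial_\zeta p\neq0$. In local trivializations the Teukolsky operator has this form, and its flow is the null geodesic flow.

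Let $(x,\zeta;x',\zeta')$ belong to $WF_A$ of the four-dimensional retarded kernel, with $x\ne x'$. If $\zeta\ne0$, follow the flow in $x$ toward the past. Since $t$ is a Cauchy time function on the exterior, the curve eventually leaves the support $t\ge t'$. It must first meet the wave front set of the delta function, where $x=x'$ and $\zeta=-\zeta'$. If $\zeta'\neq0$, the transposed equation gives the same conclusion. Thus $(x,\zeta)$ and $(x',-\zeta')$ lie on one null bicharacteristic.

Integration against the analytic section $Ye^{im\phi'}$ over the source sphere retains only covectors with $\zeta'_\theta=\zeta'_\phi=0$ [20]. These are the rays of the previous subsection. For $r>r'$, the function $G$ is therefore jointly analytic off $t=\tau$. It vanishes for $t<0$, and hence for all $t<\tau$.

## Appendix B: Estimates from the recurrence relations

### 1. Basic bounds and the Matsubara sum

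Let $k+k'=n$, $\nu=n+2l+1$ and $\mu=\nu+M|\sigma|$. Take a unit vector $v\in\mathcal H_{l+2k'}$. For $i<k$, Eqs. (3) and (7) give

$$2|\sigma|(i+1)\|c_{i+1}v\|\le4\mu^2\|c_iv\|+2M\nu\mu\|c_{i-1}v\|+M^2\nu^2\|c_{i-2}v\| .$$

Put $B=3\mu^2/|\sigma|$. Then $B\ge12M\nu$, so

$$4\mu^2+\frac{2M\nu^2\mu}{B}+\frac{M^2\nu^4}{B^2}\le6\mu^2=2|\sigma|B .$$

Induction yields

$$\|c_k^\pm v\|\le B^k/k! .\tag{B1}$$

For $|\sigma|\ge\nu/M$ we have $B\le12M^2|\sigma|$. Applying (B1) twice proves (14) at infinity.

At the horizon, let $C$ denote varying constants that depend only on $M$ and $a$. By (8), the numbers $z_i=i!\,\|b_i^\pm v\|\prod_{p=1}^i|p\mp\xi|$ obey

$$z_{i+1}\le C(\nu+|\xi|)^2z_i+C(\nu+|\xi|)^4z_{i-1}.$$

Therefore

$$\|b_k^\pm v\|\le\frac{[C(\nu+|\xi|)^2]^k}{k!\prod_{p=1}^k|p\mp\xi|}.\tag{B2}$$

If $|\sigma|\ge\beta\nu$ with $\beta$ large, then $|\xi|\ge2\nu$ and $|\xi|$ is comparable to $|\sigma|$. Each factor $|p\mp\xi|$ is at least $|\xi|/2$, which proves (14) at the horizon.

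On a circle $|\xi-j|=1/2$ with integer $|j|\le n$, the $i$th nearest integer is at distance at least $i/4$. The product in (B2) is then at least $k!/4^k$. Using $k!\,k'!\ge n!/2^n$ and $\nu^n/n!\le e^\nu$, each of the at most $2n+1$ residues in $g_n^{\rm H}$ is

$$O\big([C(r+r'-2r_+)e^{\kappa_+|u|}]^n\big).$$

This proves (17).

### 2. The prompt window

Write $c_k^\pm=k!\,\gamma_k^\pm/(\mp2\sigma)^k$ and $D_k=(k\pm s)(k\pm s+1)-J$. Equation (7) becomes

$$\begin{aligned}(k+1)^2\gamma_{k+1}={}&(D_k-V)\gamma_k+4\sigma\,\frac{k\pm2s}{k}\,[\pm M(k\pm s)-a^2\sigma-iam]\,\gamma_{k-1}\\&+4a^2\sigma^2\,\frac{(k\pm2s)(k\pm2s-1)}{k(k-1)}\,\gamma_{k-2},\end{aligned}\tag{B3}$$

where terms with negative index are omitted. Iteration expresses $\gamma_k$ as a sum over paths from $0$ to $k$. The steps are $D$ steps and $V$ steps of length one, and scalar steps of lengths two and three.

Put $w=4M|\sigma|$, $b=|a\sigma|+2l$ and $L_p=(1+(6l+2)/p)^2$. Since $D_k$ has eigenvalues $(k\pm s+\frac12)^2-(j+\frac12)^2$, a step ending at $p=k+1$ obeys the following bounds.

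| Step | Norm bound |
|---|---|
| $V$ | $b^2/p^2$ |
| Length two | $L_p(w/p+4b^2/p^2)$ |
| Length three | $4L_pb^2/p^2$ |
| $D$ on $\mathcal H_{l+2i}$, with $i<p$ | $L_p\max\{1,\,4i^2/p^2-1\}$ |
| $D$ on $\mathcal H_{l+2i}$, any $i$ | $L_p\max\{1,\,(l+2i+1)^2/p^2\}$ |

Only $V$ steps raise the angular degree. Consider a path for $\gamma_{k'}^-Y$ with $i$ such steps. Fewer than $p$ of them precede the step ending at $p$, so the first bound on $D$ applies. Its maximum is at most $3$, and equals $1$ once $p\ge\sqrt2\,i$. The product of these maxima is at most $3^{\sqrt2\,i}\le5^i$.

Now apply a path for $\gamma_k^+$, and let $i$ count the $V$ steps in both paths. Since $\prod_p\max\{1,y/p\}\le e^y$, the maxima in the second bound contribute at most $e^{2l+2}e^{4i}$.

We absorb these factors by giving each $V$ step a weight $Q$. For $\gamma_{k'}^-Y$ alone, $Q=5$. For the product, $Q=5e^4$ in the first path and $Q=e^4$ in the second. Assign each step to its final index, and assign the factor $1$ to skipped indices. The weighted sum over paths of length $k$ is then at most

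$$\prod_{p=1}^kL_p\Big(1+\frac wp+\frac{(Q+8)b^2}{p^2}\Big)\le\Pi(k)\,\frac{(w+1)_k}{k!}\,e^{\pi b\sqrt{Q+8}} .$$

Here $(x)_k$ is the Pochhammer symbol, and we used $\prod_p(1+y^2/p^2)\le e^{\pi y}$. The symbol $\Pi$ denotes polynomially growing factors that depend only on $l$.

Now $\pi\sqrt{13}<12$ and $\pi(\sqrt{5e^4+8}+\sqrt{e^4+8})<78$. Also $(w+1)_k(w+1)_{k'}\le(w+1)_n$. Thus

$$\|c_{k'}^-Y\|\le\Pi(k')\frac{(w+1)_{k'}}{(2|\sigma|)^{k'}}e^{12|a\sigma|},\qquad\|c_k^+c_{k'}^-Y\|\le\Pi(n)\frac{(w+1)_n}{(2|\sigma|)^n}e^{78|a\sigma|}.\tag{B4}$$

Compute $g_n^\infty$ on the circle $|\sigma|=n/(2r')$. Comparison with an integral gives $\sum_{p\le n}\ln(1+w/p)\le w[1+\ln(1+n/w)]$. By Stirling's formula,

$$\frac{(w+1)_n}{n^n}\le\Pi(n)\exp\Big\{-|\sigma|\Big[2r'-4M-4M\ln\Big(1+\frac{r'}{2M}\Big)\Big]\Big\}.$$

Since $r>r'$ and $|e^{\sigma u}|\le e^{|\sigma||u|}$, the second bound in (B4) proves (16) with $78|a|$.

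For the other alternative, use the first bound in (B4) for $c_{k'}^-$ and (B1) for $c_k^+$. Since $n!/k'!\ge(n/e)^k$,

$$\frac{(w+1)_{k'}}{n^{k'}}\le e^k\,\frac{(w+1)_n}{n^n}.$$

The sum over $k$ therefore costs at most $\exp(eB/r)$. For large $n$, $eB\le9(2r'+M)^2|\sigma|$. This proves the second alternative, uniformly as $r\to\infty$.

### 3. Leading coefficients

Take the lower sign in (B3) and expand

$$(k!)^2\langle Y,\gamma_k^-Y\rangle=A_k+\sigma B_k+O(\sigma^2).$$

Put $N=l+s$. On $Y$, the operator $D_k$ acts as $d_k=(k-N)(k+l-s+1)$. Hence $A_k=\prod_{i<k}d_i$, so that

$$A_N=(-1)^N\frac{N!\,(2l)!}{(l-s)!},$$

and $\gamma_k^-Y$ vanishes at $\sigma=0$ for $k>N$.

At first order in $\sigma$, all terms containing $a$ are purely imaginary. Therefore

$$\operatorname{Re}B_{k+1}=d_k\operatorname{Re}B_k-4Mk(k-s)(k-2s)A_{k-1}.$$

For $N\ge1$, use $d_{N-1}=-2l$, $d_N=0$ and $d_{N+1}=2l+2$. Two steps give

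$$\operatorname{Re}B_{N+2}=-4M(l+1)\big[((l+1)^2-s^2)-(l^2-s^2)\big]A_N=-4M(l+1)(2l+1)A_N .$$

The same value follows directly when $N=0$. Later steps only multiply by $d_k$, and

$$\prod_{i=N+2}^{k-1}d_i=\frac{(k-N-1)!\,(k+l-s)!}{(2l+2)!}.$$

Since $\ell_k=kB_k/[2^k(k!)^2]$, Result 3 follows.

## Appendix C: Identification with the retarded Green's function

The proof uses $G$ only through a truncated Laplace transform at large real $\sigma$. No contour is closed for the full Green's function.

### 1. An exponentially accurate solution

Fix $T>0$. Choose $\epsilon>0$ so small that $\eta=2C\epsilon$ satisfies

$$\eta<T/4,\qquad 6e\beta\eta\,e^{6\beta T}\le1,$$

with $C$ and $\beta$ from (14). Take $r'$ so close to the chosen end that $X\le\epsilon$ on $I=\{r:|r_*-r'_*|\le3T\}$.

Put $\sigma_n=\beta(2n+2l+1)$. For large real $\sigma$, let $N$ be the largest integer with $\sigma_N\le\sigma$. By (14), the products of total order $n\le2N$, with their powers of $X$, have norms summing to at most $(\eta\sigma)^n/n!$ on $I$. All orders together contribute at most $e^{\eta\sigma}$. Orders $n\ge N-2\ge\sigma/(3\beta)$ contribute at most

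$$\sum_{n\ge\sigma/(3\beta)}(3e\beta\eta)^n\le2e^{-2T\sigma}.\tag{C1}$$

Truncate $f^\pm$ after order $N$, and set

$$\psi(r)=\Delta^s(r')\,R_N^+(r_>)R_N^-(r_<)Y/W,$$

where $r_>=\max(r,r')$ and $r_<=\min(r,r')$. This function is continuous at $r'$. The jump of $\Delta\partial_r\psi$ is $Y/W$ acted on by the truncated Wronskian.

The truncated Wronskian differs from $W$ only by products of order at least $N-2$. The same is true of the residual of (6) away from $r'$. Derivatives and the operator $E$ cost only powers of $\sigma$, so (C1) controls both errors.

Let $\chi(r)$ be a smooth cutoff supported in $I$ and equal to $1$ for $|r_*-r'_*|\le2T$. The function $\psi$ contains the factor $e^{-\sigma|r_*-r'_*|}$, so the cutoff error is at most a power of $\sigma$ times $e^{-(2T-\eta)\sigma}$. In $H^{-1}$ we obtain

$$\mathcal T(\sigma)(\chi\psi)=\delta(r-r')Y+O(e^{-T\sigma}).$$

Let $\zeta(t)$ be smooth, equal to $1$ for $t\le2T$ and to $0$ for $t\ge3T$. The field $\zeta(-t)e^{\sigma t}\chi\psi$ vanishes in the far past, so it is the retarded solution for its own source. Terms with derivatives of $\zeta$ are supported in $-3T\le t\le-2T$ and are $O(e^{-T\sigma})$.

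On finite time intervals, the retarded propagator is bounded from $H^{-1}$ functions supported in $I$ to $L^2_{\rm loc}$ [21]. Duhamel's formula at $t=0$ therefore gives

$$\chi\psi=\int_0^\infty\zeta(t)e^{-\sigma t}G(t)\,dt+O(e^{-T\sigma})\quad\text{in }L^2_{\rm loc}.\tag{C2}$$

### 2. Inversion

Let $\varphi(r,\theta)$ be a test function supported in $0<r_*-r'_*<\eta$. Define

$$h(t)=\zeta(t)\langle\varphi,G(t)\rangle,\qquad\Phi_n(\sigma)=\big\langle\varphi,\ e^{-\sigma(r_*-r'_*)-im(r_\sharp-r'_\sharp)}F_n\big\rangle .$$

Each $\Phi_n$ is meromorphic. For complex $|\sigma|\ge\sigma_n$, Eq. (14) gives

$$|\Phi_n(\sigma)|\le{\rm const}\cdot e^{\eta|\sigma|}(\eta|\sigma|)^n/n! .\tag{C3}$$

By (C1) and (C2), the Laplace transform of $h$ is $\sum_{\sigma_n\le\sigma}\Phi_n(\sigma)+O(e^{-T\sigma})$. Multiply by $e^{\sigma z}$, with $\operatorname{Re}z<-2\eta$, and integrate over $\sigma\ge\sigma_0$:

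$$\int_0^{3T}\frac{h(t)\,e^{\sigma_0(z-t)}}{t-z}\,dt=\sum_{n=0}^\infty\int_{\sigma_n}^\infty e^{\sigma z}\Phi_n(\sigma)\,d\sigma+H(z).\tag{C4}$$

The remainder $H$ is holomorphic for $\operatorname{Re}z<T$.

We continue (C4) to $z=|z|e^{i\vartheta}$, with $2\eta<|z|<T$ and $0\le\vartheta\le2\pi$. In the $n$th integral, follow the circle $|\sigma|=\sigma_n$ to the direction $\pi-\vartheta$, and then go radially to infinity. On these rays $\sigma z=-|\sigma||z|$, so by (C3) their sum is dominated by $\int e^{(2\eta-|z|)|\sigma|}d|\sigma|$. The arcs are bounded by a series with limiting ratio $2e\beta\eta\,e^{2\beta(T+\eta)}<1$. The sum thus converges locally uniformly, up to both sides of the positive axis.

At $z=t\in(2\eta,T)$, the left side of (C4) jumps by $2\pi i\,h(t)$. On the right, the paths for $\vartheta=0$ and $\vartheta=2\pi$ differ by the counterclockwise circle $|\sigma|=\sigma_n$, which encloses all poles of $\Phi_n$. Hence

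$$h(t)=\sum_n\sum_{\rm poles}\operatorname{Res}\,e^{\sigma t}\Phi_n .$$

Since $\varphi$ is arbitrary, $\Psi=\sum_n g_n$ for $2\eta<t<T$ and $0<r_*-r'_*<\eta$, for all $r'$ close enough to the chosen end. This open set lies in (15) and has $u>0$, as required in §IV A.

## Appendix D: Exact convergence boundary in Schwarzschild spacetime

For $a=0$, Eq. (7) gives $p_0=1$, $p_k(0)=0$ for $k\ge1$, and

$$2(k+1)\,\partial_up_{k+1}=d_kp_k-2M(k-s)(k-2s)p_{k-1}.\tag{D1}$$

Put $X=1/r$, $g=\sum_kp_kX^k$ and $h=\partial_Xg$. Then

$$2\partial_uh-X^2(1-2MX)\partial_Xh=2(1-s)X(1-3MX)h+[d_0-2M(1-s)(1-2s)X]\,g .\tag{D2}$$

Let $\phi_v$ be the flow of $dX/dv=-\frac12X^2(1-2MX)$ in the complex plane, for real time $v$. It fixes $X=0$.

*Transport property.* Let $\mathcal D\ni0$ be a simply connected domain on which the flow exists for times between $0$ and $v_1$, of either sign. If $h(u,\cdot)$ is holomorphic on $\mathcal D$, then $h(u+v_1,\cdot)$ is holomorphic on $\phi_{v_1}(\mathcal D)$.

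To see this, pull (D2) back by the flow and use $g=1+\int_0^Xh\,dX$. It becomes a linear ordinary differential equation in $v$ built from multiplication and integration. These operations are bounded on the bounded holomorphic functions of any smoothly bounded, simply connected, relatively compact subdomain containing $0$. A solution therefore exists for the whole interval. Its Taylor coefficients obey the triangular system (D1), so it coincides with $h$.

### 1. Convergence

Along the flow, $2r+4M\ln(1-r/2M)$ increases at unit rate. Near $r=0$ this function is $-r^2/(2M)+O(r^3)$. Exactly two orbits therefore enter $r=0$, both along the real axis, and exactly two leave it. Substitution shows that the outgoing orbits are $\rho(v)$ and $\bar\rho(v)$ from (20). Both $u$ and $|\rho|$ increase from $0$ to $\infty$ with $y$.

Start from $h(0,\cdot)=0$. The flow exists for time $u$ on the $X$ plane with two real rays removed, which is simply connected. Its image is the complement of the two arcs

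$$\{1/\rho(v),\ 1/\bar\rho(v):0<v\le u\}.\tag{D3}$$

Hence $g(u,\cdot)$ is holomorphic off these arcs. The series converges for $r'>|\rho(u)|$, uniformly on the time interval $[0,u]$.

At finite observer radius, each residue in (10) is proportional to $\partial_u(p_k^+*p_{k'})$. Here $p_k^+$ is defined as $p_k$ but with $c_k^+$, and $*$ is convolution on $[0,u]$. By (14), the series $\sum_kp_k^+r^{-k}$ and its time derivative converge absolutely and uniformly for large $r$. Thus $r^{1+2s}\sum_ng_n^\infty$ converges uniformly as $r\to\infty$, and Result 1 gives (18).

### 2. Divergence

Suppose that at some $u_0>0$ the series converges for $|r|>|\rho(u_0-\eta)|$, with $0<\eta<u_0$. Take $0<u<\eta$ and $0<v_0<u$. The arc

$$\{1/\rho(v):u_0-u+v_0\le v\le\infty\}$$

lies inside the disk of convergence at time $u_0$. Apply the transport property to a thin neighborhood of it, backward for time $u_0-u$. It follows that $g(u,\cdot)$ continues analytically from $X=0$ along $\{1/\rho(v):v\ge v_0\}$.

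This continuation agrees with $g$ around the tip of the slit (D3), and hence on both sides of the slit. Since $v_0$ is arbitrary and the $p_k$ are real, both slits are removable. Thus $g(u,\cdot)$ is entire, and $|p_k(u)|^{1/k}\to0$ for every $u\in(0,\eta)$.

By (19), $|\ell_k|^{1/k}\to1/2$. For any $\epsilon>0$, every $u\in(0,\eta)$ therefore satisfies $|p_k(u)/\ell_k|\le\epsilon^{k-1}$ for all large $k$. Pólya's inequality [22] states that a monic polynomial of degree $n$ has modulus at most $\epsilon^n$ on a real set of measure at most $4\epsilon$. Fatou's lemma now gives $\eta\le4\epsilon$ for every $\epsilon>0$, a contradiction. This proves Result 4.
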